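\documentclass[12pt,letterpaper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\title{Dynamical Phase Transition of the 1-2 Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Glauber dynamics of the 1-2 model on an $n\times n$ hexagonal torus, for all weights $a\ge b\ge c>0$. The mixing time is of order $n^2\log n$ when $\sqrt a<\sqrt b+\sqrt c$, at most $\exp(C\log^4n)$ when $\sqrt a=\sqrt b+\sqrt c$, and $\exp(\Theta(n))$ when $\sqrt a>\sqrt b+\sqrt c$. This answers a question of Z.~Li, apart from the exact order on the critical surface. The model has hard constraints and no known correlation inequality. We control arbitrary boundary conditions instead by a Harnack inequality for a fermionic observable.
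\end{abstract}

\section{Introduction}

A \textbf{1-2 configuration} on the hexagonal lattice is a set of edges that meets each vertex in one or two edges. At each vertex one edge is in a different state from the other two, and the vertex has \textbf{weight} $a$, $b$ or $c$ according to the direction of that edge. The \textbf{1-2 model} is the probability measure proportional to the product of these weights. Its \textbf{Glauber dynamics} repeatedly picks a random edge and adds or deletes it by the Metropolis rule. The \textbf{mixing time} $\tmix$ is the least number of steps after which the chain is within total variation distance $1/4$ of equilibrium, from every starting point.

The uniform model is due to Schwartz and Bruck \cite{sb}. Li \cite{li1} computed local statistics of the weighted model by holographic reduction, introduced this chain to simulate it, and asked how many steps the chain needs. Grimmett and Li \cite{gl} located the static phase transition. For $a\ge b\ge c$ the model is \textbf{subcritical}, \textbf{critical} or \textbf{supercritical} according as $\sqrt a$ is less than, equal to or greater than $\sqrt b+\sqrt c$. The closest earlier work on the dynamics is \cite{li3}. It gives polynomial bounds on boxes of fixed width, and on square boxes under a sufficient condition for strong spatial mixing.

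For the ferromagnetic Ising model on the square lattice, mixing is optimal at all high temperatures \cite{mo,mos}, polynomial at the critical point \cite{ls}, and exponentially slow at low temperatures \cite{ccs,th}. The upper bounds use monotonicity to reduce all boundary conditions to extreme ones. No such inequality is known for the 1-2 model, and its Ising representation does not have positive weights in general \cite{gl}. The exact solution describes typical configurations, whereas the mixing time depends on the worst ones.

Our substitute for monotonicity is analytic. We use an order--disorder observable in the sense of Kadanoff and Ceva \cite{kc}, and the primitive of its square, introduced for the Ising model by Smirnov \cite{sm} and developed in \cite{cs,ch}. The subharmonicity used in \cite{sm,cs} is not at our disposal. We show that a one-sided minimum principle holds for every boundary condition; see Section 3. Sections 4 and 5 turn it into a Liouville theorem and a Harnack inequality. In Section 6 the Pfaffian structure of boundary partition functions converts these into a decoupling estimate. Section 7 applies the estimate to the chain, by the block recursion of \cite{mo,ce,ls}.

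Our results are the following two theorems. The constants $C$ and $\delta$ are positive, depend only on $a,b,c$, and may change from line to line.

\begin{theorem}\label{main}
Let $a\ge b\ge c>0$. For the Glauber dynamics on the $n\times n$ torus, with $n$ large,
\begin{align*}
\delta n^2\log n&\le\tmix\le Cn^2\log n&&\text{if }\sqrt a<\sqrt b+\sqrt c,\\
\delta n^2\log n&\le\tmix\le e^{C\log^4n}&&\text{if }\sqrt a=\sqrt b+\sqrt c,\\
e^{\delta n}&\le\tmix\le e^{Cn}&&\text{if }\sqrt a>\sqrt b+\sqrt c.
\end{align*}
\end{theorem}

\begin{theorem}\label{dec}
Let $Q$ be a parallelogram of $k\times l$ hexagons, $k,l\ge2$. Split the edges leaving $Q$ into two arcs, at the middle of the two sides of length $l$. Let $Z(\xi,\eta)$ be the partition function of $Q$ with states $\xi$ and $\eta$ on these arcs. Then for all $\xi,\xi',\eta,\eta'$,
\begin{equation}\label{cr}
\frac{Z(\xi,\eta)Z(\xi',\eta')}{Z(\xi,\eta')Z(\xi',\eta)}\le e^{\Delta}.
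\end{equation}
Here $\Delta=C$ if the model is subcritical and $\min(k,l)\ge C\log\max(k,l)$, and $\Delta=C\log^3k$ if the model is critical and $1/10\le k/l\le10$.
\end{theorem}

On the critical surface we expect a polynomial mixing time, but we prove only the quasi-polynomial bound above.

\section{Background}

\subsection{1-2 Model}

The edges have types $1,2,3$ according to direction, and $(w_1,w_2,w_3)=(a,b,c)$. A configuration $\sigma$ gives each edge a spin $\pm1$. A vertex whose three spins agree has weight $0$. Otherwise it has an \textbf{odd edge}, whose spin differs from the other two, and it has weight $w_i$ if the odd edge has type $i$. Let $\mu$ be the resulting measure on the torus with $n^2$ faces and $3n^2$ edges.

The chain of \cite[Section 7]{li1} picks an edge $e$ uniformly and flips it with probability $\min(1,\mu(\sigma^e)/\mu(\sigma))$. Odd edges cannot be flipped, so the holding probability is at least $1/3$.

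\begin{lemma}\label{moves}
Two configurations of positive weight that agree outside a set of diameter $L$ are joined by at most $C(L)$ allowed flips, all within distance $C(L)$ of that set.
\end{lemma}
\begin{proof}
Suppose first that they differ only on the edges of one face $F$. Multiply these six spins by alternating signs. The constraint at each vertex of $F$ then says that one of two consecutive variables is at most the other. If the six inequalities are not cyclically directed, the fillings of $F$ are the order ideals of a poset, and these are connected by single flips.

If they are cyclically directed, only the two alternating fillings are allowed. Take an edge $s$ leaving $F$, and the face $F'$ at the other end of $s$ that does not contain $s$. It has no vertex in common with $F$. Either $F'$ is alternating, or it can be made so by the first case. Now $s$ can be flipped, which breaks the cyclic order. Pass to the other alternating filling of $F$, flip $s$ back, and restore $F'$.

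In general, take one class of the proper 3-coloring of the faces. It covers each vertex once. In both configurations, give a fixed alternating filling to those faces of the class that touch a disagreeing edge. The remaining disagreements can then be flipped freely.
\end{proof}

\subsection{Regions, Twists}

A \textbf{region} $Q$ is a parallelogram of faces, with their vertices and edges. The other edges at these vertices are \textbf{spokes}. The faces outside $Q$ that share an edge with $Q$ are \textbf{boundary faces}. Spokes and boundary faces alternate around $Q$.

A \textbf{twist} $\tau$ gives a sign to each edge and spoke. A $\tau$-configuration gives a spin to each half-edge at a vertex of $Q$, so that the two spins on an edge $e$ have product $\tau_e$, and the spin on a spoke $e$ is $\tau_e$. Vertices are weighted as before. A face of $Q$ or a boundary face is a \textbf{defect} if the product of $\tau$ over its edges and spokes is $-1$.

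Every even set $S$ occurs as a set of defects. Two twists with the same defects are related by flipping all three spins at some of the vertices, so the partition function $Z(S)$ depends only on $S$. An ordinary boundary condition corresponds to the set of boundary faces whose two spokes disagree. We write $S\sd F$ for $S\sd\{F\}$.

\begin{lemma}\label{energy}
We have $Z(S)>0$, and $Z(S\sd F\sd F')\le CZ(S)$ whenever $F$ and $F'$ share an edge or spoke.
\end{lemma}
\begin{proof}
Whatever the twist and the spins leaving a hexagon, the hexagon can be refilled so that its six vertices have positive weight. Indeed, make its two half-edges opposite at five vertices. If they agree at the sixth, choose the overall sign so that they differ from the third spin there. This affects no other vertex.

Refilling all faces in turn gives $Z(S)>0$. After changing one $\tau_e$, refill one hexagon at an end of $e$. This map is boundedly many to one and changes the weight by a bounded factor.
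\end{proof}

\subsection{Perfect Matching}

The \textbf{pattern} of a configuration records the odd edge at each vertex. Say that a vertex chooses the face that does not contain its odd edge. Patterns of $\tau$-configurations are exactly those in which each face is chosen a number of times of prescribed parity. This parity changes when the face becomes a defect.

A parity constraint is realized by a planar matchgate made of triangles joined in a tree, with a pendant edge if needed. So patterns are perfect matchings of a decorated graph, as in \cite{li2}. Give the matchgate of each boundary face one more terminal, on the outer face. Removing that terminal reverses its parity.

In a weighted planar graph with a perfect matching, the ratio of partition functions obtained by removing vertices of the outer face is the Pfaffian of the two-point ratios \cite{gjl,alw}. Fix an even set $S_0$ of boundary faces, and order the boundary faces linearly around $Q$. Let $r$ be the skew-symmetric matrix with $r_{xy}=Z(S_0\sd x\sd y)/Z(S_0)$ for $x<y$. Then for every even set $T$ of boundary faces,
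\begin{equation}\label{pf}
Z(S_0\sd T)=Z(S_0)\Pf r_T.
\end{equation}

On the torus, a twist without defects has a class $h\in(\mathbb Z/2)^2$, that of the dual cycle on which it equals $-1$. Let $Z_h$ be its partition function; $\mu$ has $h=0$. The classes are the homology classes of matchings of the decorated graph. By \cite{ka,te}, its four Kasteleyn matrices have Pfaffians
\begin{equation}\label{four}
\Pf_\theta=\tfrac12\sum_h\varepsilon_{\theta h}Z_h,
\end{equation}
where $\varepsilon$ is a Hadamard matrix that does not depend on the weights. We normalize it by $\varepsilon_{\theta0}=1$. The four numbers $\Pf_\theta^2$ are the products of the characteristic polynomial over the four grids $z^n=\pm1$, $w^n=\pm1$. Off the critical surface this polynomial has no zero on the unit torus \cite{gl}.

\section{Local Relations}

A \textbf{corner} is a pair $(e,F)$ of an edge or spoke and a face containing it. At a vertex, let $e_i$ be the edge of type $i$ and $F_i$ the face not containing $e_i$, with indices modulo 3.

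A \textbf{solution}, on a region or on the whole lattice, gives at each vertex a real number $\alpha_i$ to $(e_i,F_{i+1})$ and $\beta_i$ to $(e_i,F_{i-1})$, subject to two conditions. At each vertex there are $p,q_1,q_2,q_3$ with
\begin{equation}\label{vertex}
\alpha_{i-1}=w_ip+q_i,\qquad\beta_{i+1}=w_ip-q_i,\qquad\sum_iw_iq_i=0.
\end{equation}
On each edge of type $i$, with primes denoting values at its white end,
\begin{equation}\label{edge}
(\alpha_i',\beta_i')=(\beta_i,-\alpha_i).
\end{equation}
Thus the two ends of an edge give each corner the same value up to sign. We write $\chi(e,F)$ for the value at the black end, or for a spoke at its end in $Q$. Around a face, \eqref{edge} changes the sign of the inner corner on three edges, and of the outer corner on the other three.

A \textbf{potential} of $\chi$ is a function $v$ on edges, spokes and faces with
\begin{equation}\label{pot}
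v(F)-v(e)=\chi(e,F)^2.
\end{equation}
It exists and is unique up to a constant, because $\sum_i(\alpha_{i-1}^2-\beta_{i+1}^2)=4p\sum_iw_iq_i=0$. By polarization, the product of two solutions also has a potential.

Cut the boundary of $Q$ at a spoke. Order the boundary faces and the corners of spokes linearly from there, placing each face between its two spoke corners.

\begin{lemma}\label{obs}
Let $S_0$ be an even set of boundary faces. For each boundary face $x$ there is a solution $\chi_x$ with $|\chi_x(e,F)|\le Z(S_0\sd x\sd F)$. At a spoke corner $g=(e,F)$,
\begin{equation}\label{bv}
\chi_x(g)=\epsilon(g)\operatorname{sgn}(g-x)\,Z(S_0\sd x\sd F),
\end{equation}
where the sign $\epsilon(g)$ does not depend on $x$.
\end{lemma}
\begin{proof}
For a half-edge $h$, let $\Psi(h,\tau)$ be the sum over $\tau$-configurations of the weight times the spin of $h$. Let $h_1,h_2,h_3$ be the half-edges at a vertex $u$, and let $\iota_i$ be the twist that is $-1$ only on $e_i$. Take $\tau$ with defects $S_0\sd x\sd F_3$, and put
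\begin{align*}
\beta_1&=\Psi(h_1,\tau),&\beta_2&=-\Psi(h_2,\tau\iota_2),&\beta_3&=\Psi(h_3,\tau\iota_2\iota_3),\\
\alpha_2&=\Psi(h_2,\tau),&\alpha_3&=-\Psi(h_3,\tau\iota_2),&\alpha_1&=\Psi(h_1,\tau\iota_2\iota_3).
\end{align*}
Another choice of $\tau$ changes these six numbers by a common sign.

Let $A(s)$ be the total weight of the other vertices, over $\tau$-configurations with spins $s$ at $u$. Let $A_j=A(s^j)-A(-s^j)$, where $s^0=(+,+,+)$, and $s^j$ for $j\ge1$ has its only minus in place $j$. Then
\begin{align*}
\alpha_3,\beta_2&=aA_3\mp(bA_0+cA_1),\\
\alpha_1,\beta_3&=bA_3\pm(aA_0+cA_2),\\
\alpha_2,\beta_1&=cA_3\pm(aA_1-bA_2),
\end{align*}
so \eqref{vertex} holds.

For each $i$ we have $(\alpha_i,\beta_i)=\pm(\Psi(h_i,\tau),-\Psi(h_i,\tau\iota_i))$, where now $\tau$ has defects $S_0\sd x\sd F_{i+1}$. For $i=1$ this uses that $\iota_1\iota_2\iota_3$ flips the three spins at $u$. Passing to the other half of $e_i$ multiplies $\Psi(\cdot,\tau)$ by $\tau_{e_i}$ and $\Psi(\cdot,\tau\iota_i)$ by $-\tau_{e_i}$. So \eqref{edge} holds up to one sign per edge.

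Fix a face $F$ and one twist with defects $S_0\sd x\sd F$. At each vertex of $F$, the two corners in $F$ are the two values of $\Psi$, up to a common sign. If $F$ is a face of $Q$, the product of $\tau$ around it is $-1$, which agrees with the three sign changes in \eqref{edge}. Hence the edge signs have product $1$ around each face. They can be removed by changing signs at vertices.

On a spoke, $\Psi(h,\tau)=\tau_eZ$. So the two corners of a spoke have equal signs, and have the absolute values in \eqref{bv}. The relative sign of the two spoke corners of a boundary face $F$ is a fixed sign times the product of $\tau$ on $F$. This is the same for all $x\ne F$, and opposite for $x=F$. Choosing the overall sign of $\chi_x$ gives \eqref{bv}.
\end{proof}

\begin{lemma}[minimum principle]\label{min}
Suppose $v$ attains its minimum over edges and spokes. On a region, the minimum is attained at a spoke. On the whole lattice, $\chi=0$.
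\end{lemma}
\begin{proof}
Suppose no spoke is a minimizer. Let $e_i$ be a minimizer, and consider one of its ends. Comparing with the other two edges there gives $\beta_{i+2}^2\le\alpha_i^2$ and $\alpha_{i+1}^2\le\beta_i^2$. By \eqref{vertex}, these say $p\alpha_i\ge w_{i+1}p^2$ and $p\beta_i\ge w_{i-1}p^2$. So $p\ne0$ implies $\alpha_i\beta_i>0$. By \eqref{edge}, this product has opposite values at the two ends. Hence $p=0$ at one of them.

If $p=0$, the three edges have equal potential. Call a vertex \textbf{flat} if $p=0$ and its edges are minimizers. At a flat vertex $\alpha_i\beta_i=-q_{i+1}q_{i-1}$, and we call $e_i$ \textbf{outgoing} if this is positive.

At the far end of an outgoing edge the product is negative, so that end is flat and has $q_{i+1}q_{i-1}>0$. Since $\sum w_jq_j=0$, both other edges are outgoing there. Turning left each time, we go around a face along outgoing edges. The inner corner is nonzero. It changes sign at each of the six vertices and on three edges, which is impossible.

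So there is no outgoing edge, and $\sum w_jq_j=0$ forces $q=0$ at each flat vertex. All corners vanish there. Its neighbors then have $\alpha_i\beta_i=0$ on the connecting edge, so they are flat too. Thus all vertices are flat and $\chi=0$. On a region this makes the spokes minimizers, a contradiction.
\end{proof}

\begin{lemma}\label{local}
Let $F$ be a face of the region or lattice, with $v\ge0$ on its edges. Then $v(F')\le Cv(F)$ for each adjacent face $F'$.
\end{lemma}
\begin{proof}
Suppose the six inner corners of $F$ vanish. At a vertex where $F=F_1$ we get $p=q_1=0$, hence $c\alpha_2=b\beta_3$. The other vertices are similar. So consecutive outer corners on the edges of $F$ have the same sign at each vertex. They change sign on three edges, so they all vanish.

By linear algebra, the outer corners are therefore bounded by $C$ times the largest inner one. Now $\chi(e,F)^2\le v(F)$ and $v(F')=v(e)+\chi(e,F')^2\le Cv(F)$.
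\end{proof}

\section{Characteristic Polynomial}

In Sections 4--6 the model is subcritical or critical.

A complex solution on the whole lattice is a \textbf{Bloch solution} with multiplier $t=(t_1:t_2:t_3)$ if the translation taking $F_j$ to $F_i$, at a black vertex, multiplies it by $t_i/t_j$. We write $t^x$ for the factor under a translation $x\in\mathbb Z^2$, and $\zeta=t_2/t_3$. The \textbf{unit torus} is the set $|t|=(1:1:1)$, written $|t|=1$.

The relations form a square translation-invariant system for the corner values. After elimination, its symbol acts on $(p,\alpha_1,\beta_1)$ at a black vertex as a $3\times3$ matrix $K(t)$, given in the appendix. We have $\det K=-2at_1t_2t_3P(t)$, where
\[
P=\sum_iw_i^4+6\sum_{i<j}w_i^2w_j^2-2\sum_{i<j}w_iw_j(w_i^2+w_j^2-w_k^2)\Big(\frac{t_i}{t_j}+\frac{t_j}{t_i}\Big)
\]
and $k$ is the third index. Put
\[
R(\zeta)=4b^2c^2\zeta^2-4bc(3a^2+b^2+c^2)\zeta+(a^2-b^2-c^2)^2,\qquad R^*(\zeta)=\zeta^2R(1/\zeta).
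\]

\begin{lemma}\label{symbol}
\begin{enumerate}
\item The roots of $R$ satisfy $0\le\zeta_1\le1$ and $\zeta_2\ge4$, with $\zeta_1=1$ exactly in the critical case.
\item Every Bloch solution satisfies $R(\zeta)\alpha_1^2=R^*(\zeta)\beta_1^2$ at a black vertex. For $t_3=1$, $\det K$ is a quadratic in $t_1$, with discriminant $4a^2RR^*$. Its leading coefficient is positive for $\zeta>0$.
\item In the subcritical case $P$ has no zero on the unit torus. In the critical case its only zero there is $t=1$. At that point the Hessian is definite and $K$ has rank one.
\item The curve $P=0$ meets each torus $|t|=\rho$ in finitely many points, and $\zeta$ is not constant on any of its components.
\end{enumerate}
\end{lemma}
\begin{proof}See the appendix.\end{proof}

For $\rho\ne1$, let $V_\rho$ be the finite-dimensional space spanned by the real and imaginary parts of Bloch solutions with $|t|=\rho$. Each $\chi\in V_\rho$ has a unique potential $v_\chi$ that is $O(\rho^{2x})$. It is obtained by summing increments from infinity, in a direction in which $\rho^x$ decays. Call $\chi\ne0$ \textbf{positive} if $v_\chi\ge0$.

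\begin{proposition}\label{bloch}
No $V_\rho$ with $\rho\ne1$ has a positive element.
\end{proposition}
\begin{proof}
\emph{Step 1.} A positive $\chi$ has $v_\chi>0$, by Lemma \ref{min}. Its rescaled translates $\rho^{-x}\chi(\cdot+x)$ lie in a compact subset of $V_\rho\setminus\{0\}$, and their limits are positive. Hence $v_\chi\ge\epsilon\rho^{2x}$ for some $\epsilon>0$. So positivity is open in $V_\rho\setminus\{0\}$. It is also closed, and invariant under $\chi\mapsto-\chi$. Therefore, if one element is positive, all nonzero elements are.

\emph{Step 2.} Let $\mathcal G$ be the set of points $t$ of the curve, off the unit torus, for which $V_{|t|}$ has a positive element. We must show that $\mathcal G$ is empty. By Lemma \ref{local}, $|t|$ stays in a compact set on $\mathcal G$.

Let $t^{(n)}\to t$ on the curve, with $|t|\ne1$. Take Bloch solutions $\varphi_n$ of unit size with these multipliers, and pass to a subsequence so that $\varphi_n\to\varphi$. At the three edges of a fixed vertex, the potential of $\re(e^{i\theta}\varphi_n)$ is a sum of geometric series. It converges, uniformly in $\theta$, to that of $\re(e^{i\theta}\varphi)$. A translation only rescales these solutions and changes $\theta$. It follows that $\mathcal G$ is closed in the part of the curve off the unit torus.

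If $t\in\mathcal G$ is not real, then $\re(e^{i\theta}\varphi)\ne0$ for every $\theta$. The limiting potentials are then bounded below by a positive number, so $t^{(n)}\in\mathcal G$ for large $n$. The same holds if $t$ and all $t^{(n)}$ are real, with $\varphi_n$ real and $\theta\in\{0,\pi\}$. Thus $\mathcal G$ is open in the curve at nonreal points, and open in the real curve at real points.

By Lemma \ref{symbol}(2),(4), we obtain the following fact.

\smallskip
$(*)$ If $t\in\mathcal G$ is not real, or if $RR^*(\zeta)\ne0$, then $\mathcal G$ has points near $t$ with larger $|\zeta|$, and points near $t$ with smaller $|\zeta|$.

\smallskip
\emph{Step 3.} Let $t\in\mathcal G$, and let $\varphi\ne0$ be any Bloch solution with this multiplier. Put $\bar v=v_{\re\varphi}+v_{\operatorname{Im}\varphi}>0$. At a black vertex,
\[
\bar v(e_1)+|\alpha_1|^2=\bar v(F_2)=|\zeta|^2\bar v(F_3)=|\zeta|^2\big(\bar v(e_1)+|\beta_1|^2\big).
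\]
If $|\zeta|>1$, this gives $|\alpha_1|>|\zeta||\beta_1|$. Apply this to a limit of Bloch solutions at nearby points of the curve. By Lemma \ref{symbol}(2), we get $|\Omega(\zeta)|<1$, where $\Omega$ is the rational function
\[
\Omega(\zeta)=\frac{\zeta^2R(\zeta)}{R^*(\zeta)}=\zeta^2\,\frac{\zeta-\zeta_1}{1-\zeta_1\zeta}\cdot\frac{\zeta-\zeta_2}{1-\zeta_2\zeta}.
\]
The middle factor has modulus at least 1, so $|\zeta|^2|\zeta-\zeta_2|<|1-\zeta_2\zeta|$. Since
\[
|1-\zeta_2\zeta|^2-|\zeta-\zeta_2|^2=(\zeta_2^2-1)(|\zeta|^2-1),
\]
this is equivalent to $(|\zeta|^2+1)|\zeta-\zeta_2|^2<\zeta_2^2-1$. As $\zeta_2\ge4$, it fails when $|\zeta|$ is close to 1. The case $|\zeta|<1$ is symmetric, with $1/\zeta$ in place of $\zeta$.

\emph{Step 4.} No point of $\mathcal G$ has $|\zeta|=1$. Otherwise $(*)$ would contradict Step 3, unless $\zeta=1$ and the model is critical. But then $t=1$ is the only point of the curve with $\zeta=1$.

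Suppose $\mathcal G_+=\mathcal G\cap\{|\zeta|>1\}$ is not empty; the other case is symmetric. It is compact. By $(*)$, both extreme values of $|\zeta|$ on it occur at real points with $\zeta\in\{\zeta_2,1/\zeta_1\}$. If $\zeta_1\zeta_2=1$, then $\Omega=\zeta^2$, contrary to Step 3. Otherwise $1/\zeta_1$, when it is finite and exceeds 1, is a pole of $\Omega$. So both extremes equal $\zeta_2$, which is a simple zero of the discriminant. The real curve then has nearby points with $\zeta\ne\zeta_2$. They belong to $\mathcal G_+$ by Step 2, a contradiction.
\end{proof}

\section{Harnack Inequality}

We write $B(x,r)$ for a ball, and $\nabla$ for a difference along a period of the lattice.

\begin{lemma}\label{reg}
\begin{enumerate}
\item In the subcritical case, every solution on $Q$ satisfies $\chi(g)=\sum_{g'}G(g,g')\chi(g')$. The sum is over spoke corners, and $|G(g,g')|\le Ce^{-\delta|g-g'|}$.
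\item If $\chi$ is a solution on $B(x,2r)$ with $|\chi|\le1$, then $|\nabla^m\chi|\le(Cm/r)^m$ on $B(x,r)$, for $1\le m\le\delta r$.
\item Let $r_n\to\infty$, and let $\chi_n$ be solutions with $\chi_n(r_n\,\cdot)$ locally bounded on a disc or on the plane. Along a subsequence, $\chi_n(r_n\,\cdot)$ converges locally uniformly to a function $f$. In the subcritical case $f=0$. In the critical case $f$ is holomorphic in fixed linear coordinates. Up to constants, $r_n^{-1}v_n(r_n\,\cdot)$ converges to $\re\int\lambda f^2\,dz$, with a fixed $\lambda\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Extend $\chi$ by zero. The relations fail only at the outer ends of spokes, by amounts linear in the spoke values. The inverse symbol is analytic on the unit torus, so its Fourier coefficients decay exponentially.

(2) By Lemma \ref{symbol}(3), the inverse symbol at $e^{i\theta}$ has norm at most $C/|\theta|$. Apply Plancherel's theorem to $\chi$ times a cutoff. This gives
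\[
\|\nabla\chi\|_{\ell^2(B(x,s-s'))}\le (C/s')\|\chi\|_{\ell^2(B(x,s))}\qquad\text{for }s'\ge C.
\]
Differences of solutions are solutions. Iterate $m+2$ times with $s'$ of order $r/m$, and use the discrete Sobolev inequality.

(3) The subcritical case follows from (1). In the critical case, (2) gives compactness with all derivatives. The limit takes values in the two-dimensional kernel of the symbol at $t=1$. It solves the first-order system obtained by projecting onto the cokernel. The determinant of the symbol of this system is a nonzero multiple of the Hessian of $P$. So it is a real elliptic $2\times2$ system, and linear changes of variables turn it into the Cauchy--Riemann equation.

By \eqref{pot}, the increments of $v_n$ converge to a real 1-form that is quadratic in $f$, say
\[
\re\big((\lambda f^2+\lambda'\bar f^2+\lambda''|f|^2)\,dz\big).
\]
Each affine holomorphic $f$ becomes an exact solution on adding a constant vector. So the form is closed for all such $f$, which forces $\lambda'=\lambda''=0$. If $\lambda=0$, a nonzero constant solution would have a periodic potential, contrary to Lemma \ref{min}.
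\end{proof}

\begin{lemma}\label{flat}
\begin{enumerate}
\item A solution on $B(x,2r)$ satisfies $\chi^2\le(C/r)\osc_{B(x,2r)}v$ on $B(x,r)$.
\item Let $r_n\to\infty$. Suppose that for each $L$ and all large $n$, $v_n$ is the potential of a solution on $B(0,Lr_n)$, with $0\le v_n\le C(L)$ there. Then $\osc_{B(0,2r_n)}v_n\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $d(g)$ be the distance to the boundary of the ball. If the claim fails, there are solutions with $\max d\chi^2/\osc v\to\infty$. Since $\chi^2\le\osc v$, the maximizer $g$ has $d(g)\to\infty$. On $B(g,d(g)/2)$ we have $\chi^2\le2\chi(g)^2$. Normalize $\chi(g)=1$, and apply Lemma \ref{reg}(3) at scale $d(g)$. The limit $f$ is nonzero and $\re\int\lambda f^2dz$ is constant, which is impossible.

(2) By (1), $\sqrt{r_n}\,\chi_n(r_n\,\cdot)$ is locally bounded. By Lemma \ref{reg}(3), each limit of $v_n(r_n\,\cdot)$ is a nonnegative harmonic function on the plane. It is therefore constant.
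\end{proof}

\begin{proposition}[Liouville theorem]\label{liou}
A solution on the whole lattice with a nonnegative potential is zero.
\end{proposition}
\begin{proof}
Fix a face $F_0$, and write $v(x)$ for $v(F_0+x)$. Let $\mathcal S$ be the set of pairs $(\chi,v)$ with $v\ge0$ and $v(0)=1$. By Lemma \ref{local} it is compact, and it suffices to treat its elements. Translation by $x$, followed by renormalization, is a map $\vartheta_x$ of $\mathcal S$. The operators $L_x\phi=v(x)\,\phi\circ\vartheta_x$ on $C(\mathcal S)$ are positive, and $L_xL_y=L_{x+y}$.

We first show that $\|L_x\|=\max_{\mathcal S}v(x)$ is $e^{o(|x|)}$. Otherwise $L_x$ has spectral radius greater than 1 for a generator $x$ of $\mathbb Z^2$ or its negative. The spectral radius of a positive operator on $C(\mathcal S)$ is an eigenvalue of the adjoint, with a probability measure as eigenvector \cite[Appendix]{sch}. Apply the Schauder--Tychonoff theorem to the normalized adjoint of the other generator, on the set of these measures. We obtain a probability measure $m$ and a $\rho\ne1$ with $L_x^*m=\rho^{2x}m$ for all $x$.

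Under $m$, the field $\rho^{-x}\chi$ has translation-invariant second moments. Its spectral measure is carried by the zeros of $P$ on $|t|=\rho$, which are finite in number. So $\chi\in V_\rho$ almost surely, and $v=v_\chi+\kappa$ with a constant $\kappa\ge0$. Since $\int v(x)\,dm=\rho^{2x}$ tends to zero in some direction, $\kappa=0$. Thus $\chi$ is positive, contrary to Proposition \ref{bloch}.

Consequently, for each $s>0$, the function $\log v(x)-|x|/s$ attains its maximum over $\mathcal S\times\mathbb Z^2$. Suppose the maximum exceeds 2 and is attained at $(\chi,v,x)$. Then $v(y)\le v(x)e^{|y-x|/s}$ for all $y$. Moreover, some $y$ within distance $2s$ of $x$ has $v(y)\le e^{-1/2}v(x)$. Indeed, take $y=0$ if $|x|\le s$, and otherwise move a distance of about $s$ from $x$ towards $0$. For large $s$ this contradicts Lemma \ref{flat}(2).

So $\log v(x)\le2+|x|/s$ for all large $s$. Hence $v$ is bounded, and $\chi=0$ by Lemma \ref{flat}(1).
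\end{proof}

\begin{proposition}[Harnack inequality]\label{harn}
There is a constant $C_*$ with the following property. If $r\ge1$ and $v\ge0$ is the potential of a solution on $B(F,C_*r)$, then
\begin{equation}\label{har}
e^{-1}v(F)\le v(F')\le e\,v(F)\qquad\text{for all faces }F'\in B(F,r).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{flat}(2) there are $r_0$ and $C_0$ such that the following holds for $r\ge r_0$. If $v\ge0$ on $B(F,2C_0r)$, and \eqref{har} holds with radius $r$ at all faces of $B(F,C_0r)$, then it holds with radius $2r$ at $F$.

By Proposition \ref{liou}, Lemma \ref{local} and compactness, \eqref{har} holds with radius $r_0$ once $v\ge0$ on a large enough fixed ball. Now double the radius repeatedly. The extra room needed at each step is proportional to the current radius, so the total is $O(r)$.
\end{proof}

\section{Boundary Conditions}

Let $Q$ be as in Theorem \ref{dec}. Put $L=C$ in the subcritical case and $L=k^C$ in the critical case. Write $\Phi_x=\chi_x/Z(S_0)$.

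\begin{lemma}\label{ratio}
For every even set $S_0$ of boundary faces, $|r_{xy}|\le L$ and $|\Phi_x|\le L$.
\end{lemma}
\begin{proof}
By \eqref{bv}, the potential $v$ of $\Phi_x$ is constant on the spokes. Take this constant to be 0. Then $v\ge0$ by Lemma \ref{min}. On the boundary faces, $v(x)=1$ and $v(y)=r_{xy}^2$ for $y\neq x$. Also $\Phi_x(e,F)^2\le v(F)$. So it suffices to show that the values of $v$ on all faces are comparable within a factor $L$, after enlarging $C$.

Adjacent faces of $Q$ are comparable by Lemma \ref{local}. Let $y$ be a boundary face adjacent to a face $F$ of $Q$. The same lemma gives $v(y)\le Cv(F)$. Conversely, $v(F)$ is a bounded sum of terms $\pm\Phi_x^2$ at corners near $y$. These are at most $Cv(y)$, by Lemmas \ref{obs} and \ref{energy}.

In the critical case, each face is joined to the center of $Q$ by $O(\log k)$ applications of Lemma \ref{local} and Proposition \ref{harn}.

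In the subcritical case, let $F$ be at distance $d$ from the boundary. Proposition \ref{harn} and Lemma \ref{reg}(1), applied on a parallelogram around $F$ of size $\delta d$, give $\Phi_x^2\le Ce^{-\delta d}v(F)$ near $F$. So $\log v$ changes by at most $Ce^{-\delta d}$ between adjacent faces. Join each face to the middle line of $Q$, in its longer direction, by a path on which $d$ grows linearly. Then follow that line to the center. The total change is at most $C+C\max(k,l)e^{-\delta\min(k,l)}\le C$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{dec}.}
By Lemma \ref{energy}, we may fix the spins of boundedly many spokes near the ends of the arcs. This changes $\Delta$ by $O(1)$. Let $\Gamma$ be the set of corners met by a path along the middle row of faces, from a fixed spoke $e_-$ to a fixed spoke $e_+$. Order the boundary starting from $e_-$.

Let $S_0$ be the defect set of $(\xi',\eta')$. Replacing $\xi'$ by $\xi$ changes it by an even set $T$ of faces before $e_+$. Replacing $\eta'$ by $\eta$ changes it by an even set $T'$ of faces after $e_+$. By \eqref{pf}, the square of the left side of \eqref{cr} equals
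\begin{equation}\label{det}
\frac{\det r_{T\cup T'}}{\det r_T\det r_{T'}}=\det\big(I+r_{T'}^{-1}\,r_{TT'}^{\mathsf T}\,r_T^{-1}\,r_{TT'}\big).
\end{equation}
The entries of $r_T^{-1}$ are $0$ or $\pm Z(S_0\sd T\sd x\sd y)/Z(S_0\sd T)$. They are at most $L$ in absolute value, by Lemma \ref{ratio} for the set $S_0\sd T$. The same holds for $T'$.

Let $x\in T$ and $y\in T'$, and consider the potential of the product $\Phi_x\Phi_y$. By \eqref{bv}, it takes equal values on the two spokes of each boundary face other than $x$ and $y$. Across $x$ it increases by $2r_{xy}$. Computing its increment from $e_-$ to $e_+$ along $\Gamma$ instead, we get
\begin{equation}\label{fact}
r_{xy}=\sum_{g\in\Gamma}J_g\,\Phi_x(g)\Phi_y(g),\qquad J_g=\pm\tfrac12,
\end{equation}
with signs that do not depend on $x$ and $y$.

\emph{Critical case.} Let $m=\lceil C_1\log k\rceil$. Apart from $O(m)$ corners at each end, divide $\Gamma$ into $O(\log k)$ intervals. Choose each of length $\ell\le\delta d$, where $d$ is its distance to the boundary of $Q$. On an interval, the corners form two arithmetic progressions. By Newton's formula and Lemma \ref{reg}(2), on each progression $\Phi_x$ differs from a polynomial of degree less than $m$ by at most
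\[
\binom{\ell}{m}\Big(\frac{Cm}{d}\Big)^mL\le e^{-m}L,
\]
if $\delta$ is small. So all the vectors $\Phi_x|_\Gamma$ lie within $e^{-m}L$, entrywise, of one space of dimension $O(\log^2k)$.

By \eqref{fact}, the matrix added to $I$ in \eqref{det} has norm at most $k^C$. For large $C_1$, it is within $1/k$ in norm of a matrix of rank $O(\log^2k)$. Its size is $O(k)$. Bounding the determinant by the product of $1+s_j$ over its singular values $s_j$ gives $\exp(C\log^3k)$.

\emph{Subcritical case.} Put
\[
\Theta_T(g,g')=\sum_{x,x'\in T}\Phi_x(g)\,(r_T^{-1})_{xx'}\,\Phi_{x'}(g').
\]
By \eqref{fact}, the determinant \eqref{det} equals $\det(I+\Theta_{T'}J\Theta_TJ)$, with all matrices indexed by $\Gamma$.

At a spoke corner of the face $y$, \eqref{bv} gives $\Phi_x=\epsilon\,(r_{xy}\pm1_{x=y})$. So at two spoke corners, $\Theta_T$ is a signed sum of at most four entries of $r_T^{-1}$, of $r_T^{-1}r_{Ty}$ and its transpose, and of $r_{yT}r_T^{-1}r_{Ty'}$. By Cramer's rule for Pfaffians, each of these is a signed sum of at most two terms. Each term is an entry of $r$ or a ratio $\Pf r_{T''}/\Pf r_T$ with $|T''\sd T|\le2$. All are bounded, by \eqref{pf} and Lemma \ref{ratio}.

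Since $\Theta_T$ is a solution in each variable, Lemma \ref{reg}(1) now gives $|\Theta_T(g,g')|\le Ce^{-\delta(d(g)+d(g'))}$, where $d$ is the distance to the boundary. Moreover
\[
\sum_{g\in\Gamma}e^{-\delta d(g)}\le C+Cke^{-\delta l}\le C.
\]
So the absolute values of the entries of $\Theta_{T'}J\Theta_TJ$ have bounded sum. The determinant is bounded, by Hadamard's inequality. \hfill$\Box$

\section{Asymptotic Behavior}

\subsection{Upper Bounds}

A \textbf{slab} is a parallelogram of length $k$ and height $l$ with fixed spins on its lateral spokes, or a cylinder of circumference $k$ and height $l$. Its partition function is a positive kernel in the spins of the bottom and top spokes. Let $\Delta(k,l)$ be the largest logarithm of a cross ratio \eqref{cr} of such a kernel.

\begin{lemma}\label{slab}
For all weights, $\Delta(k,l)\le Ck$. In the critical case, $\Delta(k,l)\le C\log^3k$ if $1/9\le k/l\le9$. In the subcritical case, $\Delta(k,l)\le Ce^{-\delta l/\log k}$ if $k\ge C$ and $l\ge C\log k$.
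\end{lemma}
\begin{proof}
The first bound follows from the proof of Lemma \ref{energy}.

The bounds of Theorem \ref{dec} apply to parallelogram slabs. They extend to cylinders as follows. Remove one column of faces, leaving a parallelogram. The edges lost are spokes of this parallelogram. Assign the lower half of them to the lower arc, and the upper half to the upper arc. By \eqref{cr}, the partition function of the parallelogram is, within a factor $e^{\Delta}$, a function of the lower arc times a function of the upper arc. The two vertices lost with the column each involve only one arc. Summing over the lost edges preserves the product form, so $\Delta$ changes by at most a constant factor.

In the subcritical case, cut the slab into layers of height of order $\log k$, separated by single rows of faces. The kernel of the slab is the product of the kernels of the layers, with nonnegative diagonal factors from the separating rows. Each layer has $\Delta\le C$. By Birkhoff's theorem \cite{bi}, each further layer multiplies $\Delta$ by at most $\tanh(C/4)$.
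\end{proof}

For a set $\Lambda$ of faces, let $\Var_\Lambda$ and $\Ent_\Lambda$ be the $\mu$-averages of the variance and the entropy, conditioned on all edges not in $\Lambda$.

Suppose $\Lambda=\Lambda_1\cup\Lambda_2$, where the overlap consists of one or two slabs that separate the rest of $\Lambda_1$ from the rest of $\Lambda_2$. Condition on the edges outside $\Lambda$. Let $\sigma_1$ be the spins on the edges of $\Lambda$ not in $\Lambda_1$, and define $\sigma_2$ likewise. Their joint law is a product of functions of $\sigma_1$ and of $\sigma_2$, times the kernels of the slabs. So its density with respect to the product of its marginals lies in $[e^{-2\Delta},e^{2\Delta}]$.

The lower bound on the density shows that the maximal correlation of $\sigma_1$ and $\sigma_2$ is at most $1-e^{-2\Delta}$. Hence
\begin{equation}\label{var}
\Var_\Lambda f\le e^{2\Delta}(\Var_{\Lambda_1}f+\Var_{\Lambda_2}f).
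\end{equation}
If $\epsilon=e^{2\Delta}-1<1/2$, we also have the following form of an inequality of Cesi \cite{ce}:
\begin{equation}\label{ent}
(1-2\epsilon)\Ent_\Lambda f\le\Ent_{\Lambda_1}f+\Ent_{\Lambda_2}f.
\end{equation}
Indeed, let $f\ge0$ have mean 1, and put $f_i=\mathbb E(f\mid\sigma_i)$. By the inequalities of Jensen and Pinsker,
\[
\Ent f_1+\Ent f_2-\Ent f\le\log\mathbb Ef_1f_2\le\epsilon\|f_1-1\|_1\|f_2-1\|_1\le2\epsilon\Ent f.
\]

For a large constant $R_0$, put
\[
\mathcal D_\Lambda(f)=\sum_{F\in\Lambda}\ \sum_{e\in B(F,R_0)}\mathbb E\big[(f(\sigma^e)-f(\sigma))^2\,1_{\mu(\sigma^e)>0}\big].
\]
For the whole torus, $\mathcal D(f)/n^2$ is comparable to the Dirichlet form of the chain. Suppose $\Lambda$ has bounded size, and $R_0$ is large in terms of that size. Configurations of positive weight that differ in a bounded set have comparable weights. So comparison along the paths of Lemma \ref{moves} gives
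\begin{equation}\label{base}
\Var_\Lambda f+\Ent_\Lambda f^2\le C\mathcal D_\Lambda(f).
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{main}, upper bounds.}
Cover the torus by two cylinders of height $\lceil3n/4\rceil$, and each cylinder by two parallelograms of side $\lceil3n/4\rceil$. In the same way, two splittings cover a parallelogram of side $m$ by four of side $\lceil3m/4\rceil$. All the overlaps are slabs of bounded aspect ratio, within the range of Lemma \ref{slab}.

After $O(\log n)$ rounds we reach polynomially many blocks of bounded size. By \eqref{var}, \eqref{base} and Lemma \ref{slab}, $\Var f\le\gamma\mathcal D(f)$. Here $\gamma\le e^{Cn}$ for all weights, and $\gamma\le e^{C\log^4n}$ in the critical case. The holding probability is at least $1/3$, and $\log(1/\min\mu)=O(n^2)$. Hence $\tmix\le Cn^4\gamma$.

Now let the model be subcritical. Let $\gamma(m)$ be the best constant in $\Ent_\Lambda f^2\le\gamma(m)\mathcal D_\Lambda(f)$, over parallelograms with both sides in $[m/4,m]$. A side longer than $3m/4$ can be split into two pieces with lengths in $[m/4,3m/4]$ and overlap $\lceil\sqrt m\rceil$. This can be done in $s\ge\delta\sqrt m$ ways with disjoint overlaps.

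For each splitting, \eqref{ent} holds with $\epsilon\le1/m$ when $m$ is large, by Lemma \ref{slab}. The average of $\mathcal D_{\Lambda_1}+\mathcal D_{\Lambda_2}$ over the $s$ splittings is at most $(1+1/s)\mathcal D_\Lambda$. Treating both sides in turn gives
\[
\gamma(m)\le(1+Cm^{-1/2})\,\gamma(3m/4).
\]
With \eqref{base}, this shows that $\gamma(m)$ is bounded. Applying \eqref{ent} to the torus and to the two cylinders gives $\Ent f^2\le C\mathcal D(f)$.

So the chain has logarithmic Sobolev constant at least $\delta/n^2$. So does the two-step chain, because of the holding probability. By \cite{mi}, each step then multiplies the relative entropy by at most $1-\delta/n^2$. The initial entropy is $O(n^2)$, so Pinsker's inequality gives $\tmix\le Cn^2\log n$. \hfill$\Box$

\subsection{Lower Bounds}

\noindent\textbf{Proof of Theorem \ref{main}, lower bounds.}
Hayes and Sinclair \cite[Theorem 1.1]{hs} proved that an ergodic, local, reversible single-site chain on a graph of bounded degree with $N$ sites has mixing time at least $\delta N\log N$. Hard constraints are allowed, provided that each site takes at least two values in feasible configurations. This gives $\tmix\ge\delta n^2\log n$ for all weights.

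Let the model be supercritical. We first claim that
\begin{equation}\label{twist}
Z_h\le Ce^{-\delta n}Z_0\qquad\text{for }h\ne0.
\end{equation}
The Pfaffians \eqref{four} do not vanish as $a$ increases to infinity. In that limit the dominant pattern has all odd edges of type 1, and it has class 0. So all four Pfaffians are positive. The logarithm of the characteristic polynomial is analytic on the unit torus, so its sums over the four grids agree up to $O(e^{-\delta n})$. The four Pfaffians therefore agree up to a factor $1+O(e^{-\delta n})$. Inverting \eqref{four} gives \eqref{twist}.

Let $\sigma,\sigma'$ be independent samples of $\mu$. At each vertex where their odd edges differ, \textbf{mark} the third half-edge. Flipping a marked half-edge in both configurations exchanges their odd edges at that vertex. It preserves the marks and the product of the weights. Let $\mathcal M$ be the set of dual edges of edges with a marked half. The product $\sigma\sigma'$ is constant on each connected set of unmarked edges.

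For an edge $e$, let $\mathcal M_e$ be $\mathcal M$ together with the duals of $e$ and of its four neighbors. We claim that
\begin{equation}\label{bad}
\mathbb P(\mathcal M_e\text{ contains a noncontractible cycle})\le Ce^{-\delta n}.
\end{equation}
Choose a simple such cycle by a fixed rule that depends only on $\mathcal M_e$. Its class $h$ is nonzero modulo 2. On each edge that it crosses, flip one half-edge in both configurations, a marked one if there is one. Then refill boundedly many hexagons near $e$, as in Lemma \ref{energy}. We obtain two patterns of class $h$, and the product of the weights changes by a bounded factor.

The new patterns, together with the old ones near $e$, determine $\mathcal M_e$, the cycle, and hence the old patterns everywhere. So the map is boundedly many to one. The probability is thus at most $C\sum_{h\ne0}(Z_h/Z_0)^2$, and \eqref{bad} follows from \eqref{twist}.

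If $\mathcal M$ has no noncontractible cycle, then by duality exactly one component of unmarked edges has one. Let $s(\sigma,\sigma')$ be the value of $\sigma\sigma'$ on that component. Otherwise put $s=0$. Then $s(-\sigma,\sigma')=-s(\sigma,\sigma')$. Outside the event in \eqref{bad}, some noncontractible cycle of edges is not crossed by $\mathcal M_e$. In that case $s\ne0$, and flipping $e$ in $\sigma$ does not change $s$.

Run the chain $\sigma_t$ from equilibrium, independently of $\sigma'$. By \eqref{bad},
\[
\mathbb P\big(s(\sigma_t,\sigma')=s(\sigma_0,\sigma')\ne0\big)\ge1-C(t+1)n^2e^{-\delta n}.
\]
Under $\mu$, the function $s(\cdot,\sigma')$ takes each nonzero value with probability at most $1/2$. So at $t=\tmix$ the left side is at most $3/4$. Hence $\tmix\ge e^{\delta n}$, after decreasing $\delta$. \hfill$\Box$

\medskip
\noindent\textbf{Question}: Can $\Delta$ in Theorem \ref{dec} be taken constant in the critical case? By \eqref{var}, this would make the critical mixing time polynomial.

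\appendix
\section{Symbol of the Local Relations}

Put $k_2=a^2-b^2+c^2>0$ and $k_3=a^2+b^2-c^2>0$. Write $(\alpha,\beta)=(\alpha_1,\beta_1)$ at a black vertex. There \eqref{vertex} gives
\[
\beta_3=2bp-\alpha,\quad\alpha_2=2cp-\beta,\quad a\alpha_3=k_3p-b\alpha+c\beta,\quad a\beta_2=k_2p+b\alpha-c\beta.
\]
For a Bloch solution, the values at a white vertex are, up to a common factor, $(\alpha_i',\beta_i')=t_i(\beta_i,-\alpha_i)$. Substituting these in \eqref{vertex} gives $K(t)(p,\alpha,\beta)^{\mathsf T}=0$, where
\[
K=\begin{pmatrix}4W&-X&-Y\\X&-2bt_3&U\\-Y&-U&2ct_2\end{pmatrix},\qquad
\begin{aligned}
W&=bk_3t_3+ck_2t_2,\\
X&=(k_3+2b^2)t_3-2bct_2,\\
Y&=(k_2+2c^2)t_2-2bct_3,\\
U&=bt_2+ct_3-at_1.
\end{aligned}
\]
Expanding, we find
\begin{gather*}
\det K=4W(U^2-4bct_2t_3)+2XYU+2ct_2X^2+2bt_3Y^2=-2at_1t_2t_3P,\\
X^2-8bt_3W=t_3^2R(\zeta),\qquad Y^2-8ct_2W=t_3^2R^*(\zeta).
\end{gather*}

\noindent\textbf{Proof of Lemma \ref{symbol}.}
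Let $N(s)=2\sum_{i<j}s_is_j-\sum_is_i^2$.

(1) The roots of $R$ are $(a\mp\varsigma)^2/(bc)$, where $\varsigma^2=(a^2+b^2+c^2)/2$. Since $a,\varsigma\ge\sqrt{bc}$, we have $\zeta_2\ge4$. Next, $R(1)=N(a,b,c)N(-a,b,c)$. The second factor is negative. The first is positive in the subcritical case and zero in the critical case.

(2) Add $\alpha$ times the second equation to $\beta$ times the third. This gives $(X\alpha-Y\beta)p=2bt_3\alpha^2-2ct_2\beta^2$. Multiplying by $4W$ and using the first equation gives $R\alpha^2=R^*\beta^2$. The discriminant of $\det K$ in $U$ is $4(X^2-8bt_3W)(Y^2-8ct_2W)$, and its leading coefficient in $t_1$ is $4a^2W$.

(3) The zero set was found in \cite{gl}; here is a short proof. Put $s_i=w_it_i$, $\tilde s_i=w_i/t_i$ and $D=\sum_i(s_{i+1}\tilde s_i-s_i\tilde s_{i+1})$. Then $P=N(s)N(\tilde s)-D^2$. When all $|t_i|=1$, this is $|N(s)|^2+|D|^2$.

If $N(s)=0$, there are square roots $z_i$ of $s_i$ with sum zero. Then $A=\operatorname{Im}(z_{i+1}\bar z_i)$ does not depend on $i$, and $|D|=2|A|(a+b+c)$. So $P=0$ exactly when the $z_i$ are also collinear, that is, when $\sqrt a=\sqrt b+\sqrt c$ and $t=1$.

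In that case $RR^*$ is a negative multiple of $(\zeta-1)^2$ to second order at $\zeta=1$. Completing the square in $t_1$ shows that the Hessian is definite. With $m=2(\sqrt b+\sqrt c)(b+c)$, we have
\[
K(1)=2\,(m,\sqrt b,-\sqrt c)^{\mathsf T}\,(m,-\sqrt b,-\sqrt c),
\]
which has rank one.

(4) The Newton polygon of $P$ is a hexagon, or a parallelogram if $a^2=b^2+c^2$. Its sides are primitive vectors. So no two irreducible factors of $P$, counted with multiplicity, have the same Newton polygon up to translation.

A factor whose polygon is a segment has the form $t^x-\lambda$. Since $P(1/t)=P(t)$, the polynomial $t^x-1/\lambda$ is also a factor, so $\lambda=\pm1$. Then $P$ vanishes on a circle in the unit torus, contrary to (3). Hence there is no such factor, and $\zeta$ is not constant on any component.

Finally, a zero of $P$ with $|t|=\rho$ is also a zero of $P(1/\bar t)=P(t/\rho^2)$. Suppose there are infinitely many for some $\rho\ne1$. Then $P(t)$ and $P(t/\rho^2)$ have a common factor. Rescaling preserves Newton polygons, so some irreducible factor of $P$ is invariant, up to a constant, under $t\mapsto\rho^2t$. Its polygon is then a segment, which we have excluded. \hfill$\Box$

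\end{document}
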